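\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\z{\mathfrak{z}}
\def\M{\mathcal{M}}
\def\ls{\lesssim}
\def\gs{\gtrsim}

\begin{document}

\title{\bf $L^p$-boundedness of Spherical Maximal Functions on Stratified Groups of Step Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be the maximal function over horizontal spheres in a stratified Lie group whose first layer has dimension $d\ge3$. In steps one and two, $\M$ is bounded on $L^p$ exactly when $p>d/(d-1)$. We show that this range fails in step three for every $d\ge3$, and we find the correct range for $d\ge9$: the operator is bounded on every group of step three if $p>3/2$, and it is unbounded on the free group of step three if $p\le3/2$. For $6\le d\le8$ we prove boundedness when $p>5/3$. On the free group of step $r$, the condition $p\ge2-1/(r-2)$ is necessary. The positive results follow from a local smoothing estimate that is uniform over a family of cubic phases.
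\end{abstract}

\section{Introduction}

This paper concerns Stein's spherical maximal theorem on nilpotent groups of step greater than two. Let $G$ be a stratified group of step $r$. Thus $G$ is connected and simply connected, and its Lie algebra is $\g=\g_1\oplus\dots\oplus\g_r$, with $[\g_1,\g_j]=\g_{j+1}$ and $\g_{r+1}=0$. Fix an inner product on $\g_1$ and identify $\g_1$ with $\R^d$. For $f\in C_c(G)$, set
$$
A_tf(g):=\int_{S^{d-1}}f(g\exp(t\omega))\,d\sigma(\omega),\qquad \M f(g):=\sup_{t>0}|A_tf(g)|,
$$
where $\sigma$ is normalized surface measure.

\smallskip
\textbf{Question.} For which $p$ is $\M$ bounded on $L^p(G)$? Does the answer depend only on $d$?
\smallskip

When $G=\R^d$, the range is $p>d/(d-1)$, by Stein \cite{St} for $d\ge3$ and by Bourgain \cite{Bo} for $d=2$. Nevo and Thangavelu \cite{NT} introduced $\M$ on the Heisenberg groups $\mathbb H^n$. For $n\ge2$, M\"uller and Seeger \cite{MS} and Narayanan and Thangavelu \cite{NaT} showed that the Euclidean range persists, and \cite{MS} also covers M\'etivier groups. Ryu and Seeger then removed all nondegeneracy assumptions.

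\begin{theorem}[\cite{St,RS}]\label{known}
Let $G$ have step at most two and let $d\ge3$. Then $\M$ is bounded on $L^p(G)$ if and only if $p>d/(d-1)$.
\end{theorem}

On $\mathbb H^1$, where $d=2$, the range $p>2$ was obtained for radial functions in \cite{BGHS} and very recently for all functions in \cite{H1}. For refinements and related work see \cite{RSS,JK,K}. Lacunary maximal functions on groups of arbitrary step were treated by Govindan Sheri, Hickman and Wright \cite{GHW}. We are not aware of an earlier sharp result for the full operator $\M$ in step three.

In all these theorems for $\M$, the critical exponent is the Euclidean one. We show that this pattern ends in step three. Our first main result is positive.

\medskip
\noindent\textbf{Theorem A.} Let $G$ be a stratified group of step at most three. Suppose that either
\begin{enumerate}
\item[(i)] $d\ge9$ and $p>3/2$, or
\item[(ii)] $6\le d\le8$ and $p>5/3$.
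\end{enumerate}
Then $\|\M f\|_{L^p(G)}\le C\|f\|_{L^p(G)}$ for all $f\in C_c(G)$, where $C$ depends only on $d$ and $p$.
\medskip

The second main result gives necessary conditions. Let $F_{d,r}$ be the free nilpotent group of step $r$ on $d$ orthonormal generators.

\medskip
\noindent\textbf{Theorem B.} Let $d\ge3$ and $r\ge3$. If $\M$ is bounded on $L^p(F_{d,r})$, then
$$
{\rm(i)}\ \ p>\frac32,\qquad{\rm(ii)}\ \ p\ge\frac{d+2}{d},\qquad{\rm(iii)}\ \ p\ge2-\frac1{r-2}.
$$
\medskip

Since $(d+2)/d>d/(d-1)$ for $d\ge3$, Theorem \ref{known} does not extend to step three for any such $d$. By (iii), no exponent $p<2$ works for all stratified groups with a given $d$. Together, the two theorems answer the Question in step three when $d\ge9$.

\begin{corollary}
Let $d\ge9$. Then $\M$ is bounded on $L^p(F_{d,3})$ if and only if $p>3/2$. This is also the exact range of $p$ for which $\M$ is bounded on every stratified group of step three with $\dim\g_1=d$.
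\end{corollary}

In particular, the critical exponent does not tend to $1$ as $d\to\infty$. We do not determine the sharp range for $3\le d\le8$. We prove no positive result for $d\le5$ or for $r\ge4$.

\begin{remark}
The scheme of the proof of Theorem A is taken from the work of Liu, Song and Yu \cite{LSY} on variable plane curves. They control a supremum over a parameter by a space-time, or local smoothing, estimate, in the spirit of \cite{MSS}. Their problem is not scale invariant, so they prove this estimate uniformly over a family of curves that is closed under rescaling. We do the same with a family of cubic phases, which arises from a Fourier transform along $[G,G]$. Space-time $L^2$ estimates were used in step two in \cite{NaT,RSS}.

The rescaled curves in \cite{LSY} are uniformly smooth and uniformly curved, so a known local smoothing theorem applies to them. Our phases have unbounded coefficients, and their mixed Hessians can have rank two however large $d$ is. We therefore slice $\R^d$ by translates of a subspace, depending on the phase, on which the cubic terms vanish. The use of such subspaces for forms of odd degree goes back to Birch \cite{Bi}. We then show that degenerate slices are rare, and that degenerate slices with different time frequencies are almost orthogonal.
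\end{remark}

Section 2 contains the local smoothing estimate. Theorem A is proved in Section 3 and Theorem B in Section 4.

We write $X\ls Y$ if $X\le CY$, and $X\approx Y$ if $X\ls Y\ls X$. In Sections 2 and 3, constants depend only on $d$, $p$ and fixed cutoff functions. The singular values of a matrix $H$ are $s_1(H)\ge s_2(H)\ge\cdots$. Thus $|Hz|\le s_j(H)|z|$ on some subspace of codimension $j-1$.

\section{A uniform local smoothing estimate}

In this section and the next, $G$ has step at most three and $d\ge6$. Put
$$
(n,\kappa):=(4,2)\ \text{ if } d\ge9,\qquad (n,\kappa):=(3,\tfrac32)\ \text{ if } 6\le d\le8.
$$
The ideal $\z:=\g_2\oplus\g_3$ is abelian. For $x,x'\in\g_1$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{bch}
\begin{gathered}
\exp(x)\exp(x'-x)=\exp(W(x,x'))\exp(x'),\\
W(x,x'):=\tfrac12[x,x']+\tfrac16[x+x',[x,x']].
\end{gathered}
\end{equation}
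For $\xi\in\z^*$, let $b(v,w):=\frac12\xi([v,w])$ and $c(u;v,w):=\frac16\xi([u,[v,w]])$. Define
$$
\Phi_\xi(x,x'):=\xi(W(x,x'))=b(x,x')+c(x+x';x,x'),
$$
and, on $L^2(\R^d)$,
$$
U_\xi(y)h(x):=e^{i\Phi_\xi(x,x+y)}h(x+y),\qquad U_\xi(\phi):=\int_{\R^d}\phi(y)U_\xi(y)\,dy.
$$
The operator $U_\xi(y)$ is unitary, with adjoint $U_\xi(-y)$.

This family is closed under two operations. First, for $\rho>0$,
\begin{equation}\label{dil}
\Phi_\xi(\rho x,\rho x')=\Phi_{\xi'}(x,x'),\qquad \xi':=\rho^2\xi|_{\g_2}+\rho^3\xi|_{\g_3}.
\end{equation}
Second, compute $\exp(x_0)\exp(x)\exp(x'-x)$ in two ways by \eqref{bch}. With $\xi'':=\xi\circ{\rm Ad}(\exp x_0)$, this gives
\begin{equation}\label{tr}
\Phi_\xi(x_0+x,x_0+x')=\Phi_{\xi''}(x,x')+\Phi_\xi(x_0,x_0+x')-\Phi_\xi(x_0,x_0+x).
\end{equation}
Hence a translation followed by multiplication by a unimodular function conjugates $U_\xi(y)$ to $U_{\xi''}(y)$, simultaneously for all $y$.

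\begin{proposition}\label{key}
Let $\chi\in C^\infty(\R^d)$ be supported in $\{|y|\le3\}$, and let $B_\tau:=U_\xi(\chi e^{i\tau|\cdot|^2})$. For all $\lambda\ge2$, uniformly in $\xi$,
\begin{equation}\label{keyeq}
\int_{\lambda\le|\tau|\le2\lambda}\|B_\tau h\|_2^2\,d\tau\ls\lambda^{-\kappa}(\log\lambda)^8\|h\|_2^2.
\end{equation}
\end{proposition}

The proof needs two lemmas. The first supplies the slices, by a Borsuk--Ulam argument on a product of spheres (compare \cite{FH}).

\begin{lemma}\label{iso}
For every $\xi$, there is an $n$-dimensional subspace $V\subset\R^d$ such that $c$ vanishes on $V\times V\times V$.
\end{lemma}

\begin{proof}
It suffices to find a common zero $(v_1,\dots,v_n)\in(S^{d-1})^n$ of the functions
\begin{gather*}
v_i\cdot v_j\quad(i<j),\qquad c(v_i;v_i,v_j)\quad(i\ne j),\\
c(v_i;v_j,v_l)\ \text{ and }\ c(v_j;v_l,v_i)\quad(i<j<l).
\end{gather*}
Indeed, the $v_i$ are then orthonormal. The remaining values of $c$ on this basis vanish by antisymmetry in the last two arguments and by the Jacobi identity.

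The mod $2$ cohomology ring of $(\mathbb{RP}^{d-1})^n$ is $\mathbb F_2[t_1,\dots,t_n]/(t_1^d,\dots,t_n^d)$. A continuous function that is odd in $v_i$ for $i\in I$ and even in the other variables is a section of a line bundle with first Stiefel--Whitney class $\sum_{i\in I}t_i$. If a sum of line bundles has a nowhere vanishing section, then the product of these classes is zero \cite[\S4]{MiS}. For our functions, the product is
$$
\Pi=(t_1\cdots t_n)^{n-1}\Delta P^2,\quad \Delta:=\prod_{i<j}(t_i+t_j),\quad P:=\prod_{i<j<l}(t_i+t_j+t_l).
$$
We check that $\Pi\ne0$.

If $n=3$, then $\Delta=\sum_{i\ne j}t_i^2t_j$ and $P^2=t_1^2+t_2^2+t_3^2$ modulo $2$. So $t_1^5t_2^4t_3^2$ has coefficient $1$ in $\Pi$, and this monomial is nonzero for $d\ge6$.

If $n=4$, the monomials of the types $t_1^3t_2$, $t_1^2t_2^2$, $t_1^2t_2t_3$ and $t_1t_2t_3t_4$ occur in $P$ with integer coefficients $1,2,4$ and $9$. Hence, modulo $2$,
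$$
P^2=(t_1t_2t_3t_4)^2+\sum_{i\ne j}t_i^6t_j^2.
$$
The last sum contributes only multiples of some $t_i^9$ to $\Pi$. So $t_1^8t_2^7t_3^6t_4^5$ has coefficient $1$ in $\Pi$, and this monomial is nonzero for $d\ge9$.
\end{proof}

The second lemma will show that degenerate slices are rare.

\begin{lemma}\label{pencil}
Let $H_0,H_1$ be real $n\times n$ matrices such that $|H_0z|\ge\lambda|z|$ for all $z$. Let $\mu_1,\dots,\mu_n>0$, and put
$$
E:=\{\rho\in(0,8]:\ s_j(H_0+\rho H_1)\le\mu_j\text{ for all }j\}.
$$
Then $|E|\ls\lambda^{-1}\min\{\mu_2,(\mu_1\cdots\mu_n)^{1/n}\}$. If $n=4$, then also $|E|\ls\lambda^{-1}(\mu_2\mu_3)^{1/2}$.
\end{lemma}

\begin{proof}
For a real $n\times n$ matrix $L$ and $\varepsilon_1,\dots,\varepsilon_n>0$, let
$$
\Sigma:=\{\nu\in\R:\ s_j(L+\nu I)\le\varepsilon_j\text{ for all }j\}.
$$
We claim that
\begin{equation}\label{sig}
|\Sigma|\ls\varepsilon_2,\qquad|\Sigma|\ls(\varepsilon_1\cdots\varepsilon_n)^{1/n},\qquad|\Sigma|\ls(\varepsilon_2\varepsilon_3)^{1/2}\ \text{ if }n=4.
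\end{equation}
To deduce the lemma, take $L:=H_0^{-1}H_1$. If $\rho\in E\cap(\rho_0,2\rho_0]$, then
$$
L+\rho^{-1}I=\rho^{-1}H_0^{-1}(H_0+\rho H_1),
$$
so $1/\rho\in\Sigma$ with $\varepsilon_j:=\mu_j/(\lambda\rho_0)$. Thus $|E\cap(\rho_0,2\rho_0]|\le4\rho_0^2|\Sigma|$. Each bound in \eqref{sig} is homogeneous of degree one in $(\varepsilon_j)$, so we can sum over dyadic $\rho_0\le4$.

We now prove \eqref{sig}. Let $\nu,\nu'\in\Sigma$. Two hyperplanes in $\R^n$ share a unit vector, so there is a unit vector $z$ with $|(L+\nu I)z|\le\varepsilon_2$ and $|(L+\nu'I)z|\le\varepsilon_2$. Hence
\begin{equation}\label{diam}
|\nu-\nu'|\le2\varepsilon_2,
\end{equation}
which gives the first bound. The second holds because $\det(L+\nu I)$ is a monic polynomial of degree $n$ in $\nu$, bounded by $\varepsilon_1\cdots\varepsilon_n$ on $\Sigma$.

Let $n=4$, take $\nu_1,\nu_2,\nu_3\in\Sigma$, and write $L_i:=L+\nu_iI$. Choose two-dimensional subspaces $N_i$ on which $|L_iz|\le\varepsilon_3|z|$. By \eqref{diam}, there is a single hyperplane $N$ on which $|L_iz|\le3\varepsilon_2|z|$ for $i=1,2,3$. The requirements
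$$
z_1+z_2+z_3=0,\qquad e:=L_1z_1+L_2z_2+L_3z_3\in N
$$
are five linear conditions on the six-dimensional space $N_1\times N_2\times N_3$. Take a nonzero solution. After scaling and relabelling, $|z_1|=\max_i|z_i|=1$. Then $|e|\le3\varepsilon_3$, and
$$
e=\sum_i\nu_iz_i=(\nu_1-\nu_3)z_1+(\nu_2-\nu_3)z_2.
$$
Applying $L_2=L_1+(\nu_2-\nu_1)I$ gives
$$
(\nu_1-\nu_3)(\nu_2-\nu_1)z_1=L_2e-(\nu_1-\nu_3)L_1z_1-(\nu_2-\nu_3)L_2z_2.
$$
The right side has norm at most $13\varepsilon_2\varepsilon_3$. So among any three points of $\Sigma$, two lie within $4(\varepsilon_2\varepsilon_3)^{1/2}$ of each other. Therefore $\Sigma$ is covered by two intervals of length $8(\varepsilon_2\varepsilon_3)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The kernel of $B_\tau$ is $\chi(x'-x)e^{i\Psi_\tau(x,x')}$, where
$$
\Psi_\tau(x,x'):=\tau|x-x'|^2+\Phi_\xi(x,x').
$$
It vanishes for $|x-x'|>3$. So we may assume that $h$ is supported in a unit ball, and by \eqref{tr} we may centre this ball at $0$. Then $B_\tau h$ is supported in $\{|x|\le4\}$. Write $\chi(x'-x)$ as a Fourier integral, and absorb the resulting modulations into the input and the output. By Minkowski's inequality, it suffices to prove \eqref{keyeq} for the operator
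$$
h\mapsto\mathbf 1_{\{|x|\le4\}}\int e^{i\Psi_\tau(x,x')}h(x')\,dx'.
$$

\textbf{Step 1: slicing.} Take $V$ from Lemma \ref{iso}. Write $x=a+z$ and $x'=a'+z'$, with $a,a'\in V^\perp$ and $z,z'\in V$. Since $c(z+z';z,z')=0$, the phase $\Psi_\tau$ has degree at most two in $(z,z')$. Its part that is bilinear in $z$ and $z'$ is
$$
H(z,z'):=-2\tau\,z\cdot z'+b(z,z')+c(a+a';z,z')+c(z';z,a')+c(z;a,z').
$$
Its part that is quadratic in $z'$ is
$$
q(z'):=\tau|z'|^2+c(z';a,z').
$$
We regard $H=H_{a,a',\tau}$ as an $n\times n$ matrix. It is affine in $(a,a')$. By antisymmetry,
$$
H(z,z)=-2\tau|z|^2+c(z;z,a'-a).
$$
This has two consequences:
\begin{gather}
|H_{a,a,\tau}z|\ge2|\tau||z|,\label{inv}\\
q(z')=3\tau|z'|^2+H(z',z')-c(z';z',a').\label{chirp}
\end{gather}

Fix a real $\eta\in C_c^\infty(V)$ that equals $1$ on $\{|z|\le4\}$. Let $K=K_{a,a',\tau}$ be the operator on $L^2(V)$ with kernel
$$
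\eta(z)e^{i\Psi_\tau(a+z,a'+z')}\eta(z').
$$
Let $\Omega$ be the set of $(a,a',\tau)$ with $|a|,|a'|\le4$ and $\lambda\le|\tau|\le2\lambda$. For measurable $E\subset\Omega$, define
$$
T_Eh(a,\cdot,\tau):=\int\mathbf 1_E(a,a',\tau)\,K_{a,a',\tau}[h(a'+\cdot)]\,da',
$$
viewed as an operator into $L^2(da\,dz\,d\tau)$. It remains to show that $\|T_\Omega\|^2\ls\lambda^{-\kappa}(\log\lambda)^8$.

At each point of $\Omega$, let $\mu_j$ be the power of two with $\mu_j\le\max\{1,s_j(H)\}<2\mu_j$. Put $D:=\mu_1\cdots\mu_n$. After orthogonal changes of $z$ and $z'$, we have $H(z,z')=\sum_js_j(H)z_jz_j'$. The other terms of the phase give unimodular factors in $z$ or in $z'$ alone. In each coordinate we use either Plancherel's theorem or the trivial bound on a bounded interval. This yields
\begin{equation}\label{Knorm}
\|K\|\ls D^{-1/2}.
\end{equation}
The part of $\Omega$ where $D\ge\lambda^3$ therefore contributes an operator with squared norm $O(\lambda\cdot\lambda^{-3})$. The rest of $\Omega$ splits into $O((\log\lambda)^4)$ sets $E$ on which $\mu_1,\dots,\mu_n$ are constant. It suffices to prove that $\|T_E\|^2\ls\lambda^{-\kappa}$ for each of them.

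\textbf{Step 2: the sections of $E$.} Let $m$ be the supremum of the measures of the sections of $E$ obtained by fixing $(a,\tau)$ or $(a',\tau)$. Use polar coordinates for $a'-a\in V^\perp$. Along each ray, $H$ has the form $H_0+\rho H_1$, and $H_0$ satisfies \eqref{inv}. Lemma \ref{pencil} gives
\begin{equation}\label{m}
\lambda m\ls\min\{\mu_2,D^{1/n}\},\qquad\lambda m\ls(\mu_2\mu_3)^{1/2}\ \text{ if }n=4.
\end{equation}

\textbf{Step 3: almost orthogonality.} Fix $a'$. Let $K_i:=K_{a_i,a',\tau_i}$ with $(a_i,a',\tau_i)\in E$, $i=1,2$. By \eqref{Knorm}, $\|K_1K_2^*\|\ls D^{-1}$.

The kernel of $K_1K_2^*$ is $\eta(z_1)\eta(z_2)$ times an integral of $\eta(z')^2$ against a quadratic phase in $z'$. The last term of \eqref{chirp} is the same for $K_1$ and $K_2$. Hence the quadratic part of this phase is
$$
3(\tau_1-\tau_2)|z'|^2+H_{a_1,a',\tau_1}(z',z')-H_{a_2,a',\tau_2}(z',z').
$$
Both matrices have norm at most $2\mu_1$. If $|\tau_1-\tau_2|\ge2\mu_1$, then all eigenvalues of this form are at least $|\tau_1-\tau_2|$ in absolute value. The formula for the Fourier transform of an imaginary Gaussian then bounds the kernel by $C|\tau_1-\tau_2|^{-n/2}$.

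Consequently $\|K_1K_2^*\|\ls\Theta(\tau_1-\tau_2)$, where
$$
\Theta(s):=D^{-1}\mathbf 1_{\{|s|\le2\mu_1\}}+\min\{D^{-1},|s|^{-n/2}\}.
$$
Moreover,
\begin{equation}\label{J}
J:=\int_{|s|\le4\lambda}\Theta(s)\,ds\ls\min\Big\{\frac\lambda D,\ \frac{\mu_1}D+D^{\frac2n-1}\Big\}.
\end{equation}

\textbf{Step 4: conclusion.} By the Cauchy--Schwarz inequality in $a'$,
$$
\|T_Eh\|_2^2\le m\int\iint\mathbf 1_E\,\big\|K_{a,a',\tau}[h(a'+\cdot)]\big\|_2^2\,da\,d\tau\,da'.
$$
For fixed $a'$, let $S$ be the operator $\varphi\mapsto(\mathbf 1_EK_{a,a',\tau}\varphi)_{a,\tau}$. Then $SS^*$ has the operator-valued kernel $K_1K_2^*$, and Schur's test gives $\|S\|^2\ls mJ$. Therefore $\|T_E\|^2\ls m^2J$.

If $n=4$, then \eqref{m} and \eqref{J} give
$$
\lambda^2m^2J\ls\mu_2\mu_3\,\frac{\mu_1}D+D^{1/2}D^{-1/2}\ls1.
$$
If $n=3$, they give the two bounds
$$
\lambda^2m^2J\ls D^{2/3}\frac\lambda D=\lambda D^{-1/3},\qquad
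\lambda^2m^2J\ls\mu_2D^{1/3}\frac{\mu_1}D+D^{2/3}D^{-1/3}\ls D^{1/3}.
$$
Their geometric mean is $\lambda^{1/2}$. In both cases, $\|T_E\|^2\ls\lambda^{-\kappa}$.
\end{proof}

\section{Proof of Theorem A}

We must show that $\M$ is bounded on $L^p(G)$ for $p>1+1/\kappa$.

\subsection{Decomposition and interpolation}

Choose a real $\psi_0\in C_c^\infty((-\frac14,\frac14))$ with integral $1$. Put
$$
\psi(s):=\psi_0(s)-\tfrac12\psi_0(s/2),\qquad\psi_k(s):=2^k\psi(2^ks)\quad(k\ge1).
$$
Then $\sum_{k=0}^N\psi_k=2^N\psi_0(2^N\cdot)$. Fix a smooth real function $\chi$, supported in $\{|y|\le3\}$, that equals $|y|^{2-d}$ when $\frac12\le|y|^2\le5$. For $k\ge0$ and $j\in\mathbb Z$, define
$$
\phi_{k,s}(y):=\chi(y)\psi_k(|y|^2-s),\qquad A^k_{j,s}f(g):=\int_{\R^d}f(g\exp(2^jy))\phi_{k,s}(y)\,dy.
$$
In polar coordinates, $|y|^{2-d}dy$ is a constant multiple of $d(|y|^2)\,d\sigma$. Hence, for $s\in[1,4]$, the sum $\sum_kA^k_{j,s}f$ is a fixed constant multiple of $A_{2^j\sqrt s}f$. For the same reason,
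\begin{equation}\label{phi}
\int\phi_{k,s}=0,\qquad\|\phi_{k,s}\|_1\ls1,\qquad\|\phi_{k,s}\|_{C^1}\ls4^k\qquad(k\ge1,\ 1\le s\le4).
\end{equation}
Thus
$$
\M f\ls\sum_{k\ge0}\M_kf,\qquad\M_kf:=\sup_{j\in\mathbb Z}\,\sup_{1\le s\le4}|A^k_{j,s}f|.
$$

Since $|\phi_{k,s}|\ls2^k$, polar coordinates also give
$$
\M_kf(g)\ls2^k\int_{S^{d-1}}\sup_{R>0}\frac1R\int_0^R|f(g\exp(t\omega))|\,dt\,d\sigma(\omega).
$$
For each $\omega$, the integrand is a one-dimensional Hardy--Littlewood maximal function along the cosets of $\exp(\R\omega)$. Therefore
\begin{equation}\label{L1}
\|\M_kf\|_{p_0}\ls_{p_0}2^k\|f\|_{p_0}\qquad(p_0>1,\ k\ge0).
\end{equation}
In the next subsection we prove that
\begin{equation}\label{L2}
\|\M_kf\|_2\ls k^52^{-k(\kappa-1)/2}\|f\|_2\qquad(k\ge1).
\end{equation}

Interpolate between these bounds, giving \eqref{L2} the weight $\theta$. The result decays exponentially in $k$ when $\theta>2/(\kappa+1)$. As $p_0$ can be arbitrarily close to $1$, this covers all $p$ with $1+1/\kappa<p\le2$. Larger $p$ follow by interpolation with the trivial $L^\infty$ bound for $\M$. So Theorem A is reduced to \eqref{L2}.

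\subsection{Proof of \eqref{L2}}

To sum over the dyadic scales we need a regularity lemma. Estimates of this kind go back to Ricci and Stein \cite{RiS}; see also \cite{GHW}. We give a direct proof. It uses the following form of van der Corput's lemma \cite[Proposition 2.1]{SW}. If $Q$ is a real polynomial of degree at most three whose nonconstant coefficients have absolute sum $\beta$, and $\varphi\in C^1$ is supported in a fixed ball, then $|\int e^{iQ}\varphi|\ls\beta^{-1/3}\|\varphi\|_{C^1}$.

\begin{lemma}\label{reg}
Let $\phi\in C^1(\R^d)$ be supported in $\{|y|\le3\}$. Then, uniformly in $\xi$ and $v\in\R^d$,
$$
\|U_\xi(\phi)(U_\xi(v)-I)\|\ls|v|^{1/13}\|\phi\|_{C^1}.
$$
\end{lemma}

\begin{proof}
We may assume that $|v|\le1$ and $\|\phi\|_{C^1}=1$. The kernel is supported in $\{|x-x'|\le4\}$. By \eqref{tr}, it suffices to consider functions supported in the unit ball. Let $\beta$ be the absolute sum of the coefficients of $\Phi:=\Phi_\xi$.

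The kernel of $U_\xi(\phi)U_\xi(v)$ is
$$
\phi(x'-v-x)\,e^{i(\Phi(x,x'-v)+\Phi(x'-v,x'))}.
$$
Since $\Phi(x',x')=0$, it differs from the kernel of $U_\xi(\phi)$ by $O((1+\beta)|v|)$ when $|x'|\le1$. So the norm in question is $O((1+\beta)|v|)$.

For a second bound, let $T$ be multiplication by a smooth cutoff equal to $1$ on $\{|x'|\le2\}$, followed by $U_\xi(\phi)$. Then $\|T\|^4\le{\rm tr}\,(T^*T)^2$. This trace is an oscillatory integral over a bounded set, with a $C^1$ amplitude and with phase
$$
\Phi(x_1,x_1')-\Phi(x_1,x_2')-\Phi(x_2,x_1')+\Phi(x_2,x_2').
$$
At $x_2=x_2'=0$ the phase equals $\Phi(x_1,x_1')$, so its coefficients have absolute sum at least $\beta$. Hence $\|T\|\ls\beta^{-1/12}$, and the norm in question is $O(\beta^{-1/12})$. Use the first bound if $\beta\le|v|^{-12/13}$, and the second otherwise.
\end{proof}

We claim that
\begin{equation}\label{sq}
\sum_{j\in\mathbb Z}\int_1^4\|A^k_{j,s}f\|_2^2\,ds\ls k^{10}2^{-\kappa k}\|f\|_2^2.
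\end{equation}
The proof uses only that $\psi$ is smooth, supported in $(-\frac12,\frac12)$ and of mean zero. Replacing $\psi$ by $\psi'$, we get the same bound for $2^{-k}\partial_sA^k_{j,s}$. Then \eqref{L2} follows from the Sobolev inequality
$$
\sup_{[1,4]}|F|^2\ls2^k\int_1^4|F|^2+2^{-k}\int_1^4|F'|^2.
$$

To prove \eqref{sq}, write the elements of $G$ as $\exp(u)\exp(x)$, with $u\in\z$ and $x\in\g_1$. Haar measure is then $du\,dx$. By \eqref{bch}, the Fourier transform in $u$ turns right translation by $\exp(y)$ into $U_\xi(y)$. Fix $\xi$, and define $T_j:L^2(\R^d)\to L^2([1,4]\times\R^d)$ by
$$
T_jh(s,\cdot):=T_{j,s}h,\qquad T_{j,s}:=\int\phi_{k,s}(y)U_\xi(2^jy)\,dy.
$$
By Plancherel's theorem in $u$, it suffices to show that, uniformly in $\xi$,
\begin{equation}\label{sq2}
\sum_j\|T_jh\|_2^2\ls k^{10}2^{-\kappa k}\|h\|_2^2.
\end{equation}

\textbf{A single scale.} Plancherel's theorem in $s$ gives
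$$
\int_\R\|T_{0,s}h\|_2^2\,ds=\frac1{2\pi}\int_\R|\hat\psi(2^{-k}\tau)|^2\|B_\tau h\|_2^2\,d\tau,
$$
and $|\hat\psi(\tau)|\ls\min\{|\tau|,|\tau|^{-1}\}$. The range $|\tau|\le2$ contributes $O(4^{-k})\|h\|_2^2$. On the other dyadic ranges we apply Proposition \ref{key}. Since $\kappa\le2$, summation gives $\|T_0\|^2\ls k^92^{-\kappa k}$. This bound is uniform in $\xi$, so \eqref{dil} yields
\begin{equation}\label{one}
\|T_j\|^2\ls k^92^{-\kappa k}\qquad\text{for all }j.
\end{equation}

\textbf{Different scales.} Let $j'<j$. By the cancellation in \eqref{phi},
$$
T_{j,s}T_{j',s'}^*=\int\phi_{k,s'}(y)\,T_{j,s}\big(U_\xi(-2^{j'}y)-I\big)\,dy.
$$
Rescale by \eqref{dil}, and apply Lemma \ref{reg} with $v=-2^{j'-j}y$. Together with \eqref{phi}, this gives $\|T_{j,s}T_{j',s'}^*\|\ls4^k2^{-(j-j')/13}$. Combining this with \eqref{one} and taking adjoints, we obtain
$$
\|T_jT_{j'}^*\|\ls\min\big\{k^92^{-\kappa k},\ 4^k2^{-|j-j'|/13}\big\}\qquad\text{for all }j,j'.
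$$
Hence $\sup_j\sum_{j'}\|T_jT_{j'}^*\|\ls k^{10}2^{-\kappa k}$. Schur's test for the operator matrix $(T_jT_{j'}^*)$ gives \eqref{sq2}. This proves Theorem A. \qed

\section{Proof of Theorem B}

We first pass from $F_{d,r}$ to a homogeneous space. Write $x=(x_1,\bar x)\in\R\times\R^{d-1}$. Let $w$ be a real polynomial of degree at most $r-3$. On $\R^d\times\R$, with coordinates $(x,u)$, consider
$$
X_1:=\partial_{x_1}+w(x_1)|\bar x|^2\partial_u,\qquad X_j:=\partial_{x_j}\quad(2\le j\le d).
$$
These vector fields are complete and divergence free, and all their commutators of length $r+1$ vanish. They therefore define a measure-preserving right action of $F_{d,r}$, in which $(x,u)\exp(y)=(x',u')$ with
\begin{equation}\label{act}
x'=x+y,\qquad u'=u+y_1\int_0^1w(x_1+\theta y_1)|\bar x+\theta\bar y|^2\,d\theta.
\end{equation}
For $h\ge0$ on $\R^{d+1}$, set
$$
\M_wh(\zeta):=\sup_{1\le t\le2}\int_{S^{d-1}}h(\zeta\exp(t\omega))\,d\sigma(\omega).
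$$
The next statement is a local form of Calder\'on's transference principle \cite{Ca}.

\begin{proposition}\label{transfer}
If $p<\infty$ and $\M$ is bounded on $L^p(F_{d,r})$, then $\|\M_wh\|_p\ls\|h\|_p$ for every lower semicontinuous $h\ge0$.
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that $h\in C_c(\R^{d+1})$. Let $Q\subset F_{d,r}$ be compact and of positive measure. Choose $0\le\varphi\in C_c(F_{d,r})$ equal to $1$ on $Q\exp(\{|y|\le2\})$. Put $f_\zeta(g):=\varphi(g)h(\zeta g)$. For $g\in Q$, we have $\M_wh(\zeta g)\le\M f_\zeta(g)$. Integrate the $p$-th power over $g\in Q$ and $\zeta\in\R^{d+1}$. Since the action preserves measure,
$$
|Q|\,\|\M_wh\|_p^p\ls\int\|f_\zeta\|_p^p\,d\zeta=\|\varphi\|_p^p\|h\|_p^p.\qedhere
$$
\end{proof}

All three examples rest on one computation. If $|y|=t$, then
$$
|\bar x+\theta\bar y|^2=(1-\theta)|\bar x|^2+\theta|\bar x'|^2-\theta(1-\theta)(t^2-y_1^2).
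$$
Insert this in \eqref{act}. For bounded $x$ and $t$, and for $|x_1'|<\delta$, we get
\begin{equation}\label{up}
u'=u-\alpha(x_1)|\bar x|^2-\beta(x_1)|\bar x'|^2+\gamma(x_1)(t^2-x_1^2)+O(\delta),
\end{equation}
where
$$
(\alpha,\beta,\gamma)(x_1):=x_1\int_0^1w(vx_1)\,\big(v,\ 1-v,\ v(1-v)\big)\,dv.
$$
Thus, on a sphere of fixed radius, the part with $x_1'=0$ has a coordinate $u'$ that depends on $\bar x'$ only through $|\bar x'|^2$. Below, $\delta>0$ is small and $C_0$ is a sufficiently large constant. Constants may now depend on $r$.

\subsection{Proof of (i) of Theorem B}

Take $w=6$, so that $\alpha=\beta=3x_1$ and $\gamma=x_1$. Let
$$
E_\delta:=\big\{(x',u'):\ |x_1'|<\delta,\ \big||\bar x'|^2-1\big|<\delta,\ |u'|<C_0\delta\big\},\qquad|E_\delta|\approx\delta^3.
$$
Fix a unit vector $\bar e\in\R^{d-1}$, and let $(x,u)$ range over a small neighbourhood $\mathcal O$ of $((1,\bar e),5)$. Define $t=t(x,u)>0$, independently of $\delta$, by
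$$
u-3x_1|\bar x|^2-3x_1+x_1(t^2-x_1^2)=0.
$$
At the centre of $\mathcal O$, we have $t=\sqrt2$. There the three hypersurfaces
$$
|x'-x|=t,\qquad x_1'=0,\qquad|\bar x'|=1
$$
meet transversally, at the points where $x_1'=0$, $|\bar x'|=1$ and $\bar x'\cdot\bar e=1/2$. Such points exist because $d\ge3$. Transversality persists on $\mathcal O$. So the first two conditions in $E_\delta$ hold on a part of the sphere $|x'-x|=t$ of measure $\gs\delta^2$. By \eqref{up}, the third condition holds there as well.

Following Stein's logarithmic example \cite{St}, put $h_N:=\sum_{k=1}^N4^k\mathbf 1_{E_{2^{-k}}}$. Then $\M_wh_N\gs N$ on $\mathcal O$ for large $N$. The sets $E_\delta$ are nested, so for $p\le3/2$,
$$
\|h_N\|_p^p\ls\sum_{k=1}^N4^{kp}8^{-k}\ls N,
$$
and the sum is bounded if $p<3/2$. Letting $N\to\infty$ contradicts Proposition \ref{transfer} for every $p\le3/2$. \qed

\subsection{Proof of (ii) of Theorem B}

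Keep $w=6$, and let
$$
E:=\{(x',u'):\ |x_1'|<\delta,\ |\bar x'|^2<\delta,\ |u'|<C_0\delta\},\qquad|E|\approx\delta^{(d+3)/2}.
$$
Consider the points $(x,u)$ with $x$ near $(1,\bar e)$ and $|u-2x_1|\bar x|^2|<c_0\delta^{1/2}$, where $c_0$ is a small constant. They form a set of measure $\approx\delta^{1/2}$. Define $t>0$ by
$$
u-3x_1|\bar x|^2+x_1(t^2-x_1^2)=0.
$$
Then $t^2=|x|^2+O(c_0\delta^{1/2})$. For each $|x_1'|<\delta$, the corresponding slice of the sphere $|x'-x|=t$ is a sphere in $\R^{d-1}$ with centre $\bar x$ and radius $|\bar x|+O(c_0\delta^{1/2})$. So the first two conditions in $E$ hold on a part of the sphere of measure $\gs\delta\cdot\delta^{(d-2)/2}$. The third follows from \eqref{up}. Proposition \ref{transfer} gives
$$
\delta^{\frac d2+\frac1{2p}}\ls\delta^{\frac{d+3}{2p}}.
$$
Letting $\delta\to0$, we obtain $p\ge(d+2)/d$. \qed

\subsection{Proof of (iii) of Theorem B}

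Put $\ell:=r-2$. If $w(x_1)=x_1^{j-1}$, then
$$
\beta(x_1)=\frac{x_1^j}{j(j+1)},\qquad\gamma(x_1)=\frac j{j+2}\,\beta(x_1).
$$
By linearity, $\gamma(1)=\int_0^1v^2\beta'(v)\,dv$ for every $w$. Moreover, we can choose $w$ of degree $\ell-1$ so that
$$
\beta(x_1)=1-(1-x_1)^\ell.
$$
For this choice, $\gamma(1)>0$. Let
$$
E:=\big\{(x',u'):\ |x_1'|<\delta,\ |\bar x'|<3,\ \big|u'+|\bar x'|^2\big|<C_0\delta\big\},\qquad|E|\approx\delta^2.
$$
Consider the points $(x,u)$ with $|x_1-1|<\delta^{1/\ell}$, $|\bar x|<1$ and
$$
u=\alpha(x_1)|\bar x|^2-\gamma(x_1)(t^2-x_1^2)\quad\text{for some }t\in[\sqrt2,\sqrt3].
$$
They form a set of measure $\approx\delta^{1/\ell}$. For such a point, the part of the sphere $|x'-x|=t$ where $|x_1'|<\delta$ has measure $\gs\delta$. On this part $|\bar x'|<3$, and \eqref{up} gives
$$
u'+|\bar x'|^2=(1-x_1)^\ell|\bar x'|^2+O(\delta)=O(\delta).
$$
Hence $\M_w\mathbf 1_E(x,u)\gs\delta$. Proposition \ref{transfer} now gives $\delta^{1+1/(\ell p)}\ls\delta^{2/p}$, so $p\ge2-1/\ell$. This completes the proof of Theorem B. \qed

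\end{document}
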